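\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathbf 1}
\newcommand{\bG}{\mathbf G}
\newcommand{\f}[1]{\mathfrak{#1}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
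\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Torsion in $K$-theory for boundary actions of lattices]
{Torsion in $K$-theory for boundary actions of lattices in semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a lattice in a simple algebraic group $G$ over a local field, acting on the Furstenberg boundary $G/P$. We determine exactly when the class $[\id]$ of the identity is a torsion element of $K_0(C(G/P)\rtimes\G)$. For $G=\PGL(n,\RR)$, $n\ge3$, this happens if and only if $n$ is even and $\G$ is not commensurable with a conjugate of $\PGL(n,\ZZ)$. This answers a question of G.~Robertson. Over a non-archimedean field, $[\id]$ has infinite order precisely for the non-cocompact lattices of rank one and the arithmetic lattices whose global and local ranks agree. For arbitrary countable subgroups of semisimple Lie groups there is a necessary and sufficient condition in terms of characteristic classes.
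\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a semisimple group over a local field, $P$ a minimal parabolic subgroup, and $\Om=G/P$. For a countable subgroup $\G$ of $G$, form the reduced crossed product $\cA_\G=C(\Om)\rtimes\G$ and let $[\id]\in K_0(\cA_\G)$ be the class of its identity. A.~Connes \cite{connes} discovered that $[\id]$ has finite order for torsion free cocompact Fuchsian groups, but infinite order for every countable subgroup of $\PSL(2,\CC)$. G.~Robertson proved that $[\id]$ has finite order for torsion free lattices in $\PGL(n,\FF)$, with $\FF$ non-archimedean \cite{r1}, and later treated affine buildings of other types \cite{r2}. In \cite{r1} he asked what happens for lattices in $\PGL(n,\RR)$.

The closest result for Lie groups concerns the visual boundary of the symmetric space. H.~Emerson and R.~Meyer \cite{em} showed that, for this boundary and for $\G$ discrete and torsion free, the identity class has order $|\chi(\G)|$ if $\G$ is cocompact and $\chi(\G)\ne0$, and infinite order otherwise. See also M.~Fuchs \cite{fuchs}, who in addition studies the Furstenberg boundary of $\SL(n,\CC)$ by means of cyclic cohomology. In real rank one the two boundaries coincide. In general $\Om$ embeds in the visual boundary, so $[\id]$ is torsion for cocompact lattices with $\chi(\G)\neq0$. This leaves undecided all other lattices of higher rank, among them every lattice in $\PGL(n,\RR)$ with $n\ge3$.

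The purpose of this paper is to settle the torsion problem for all lattices, over all local fields. The lattices need not be cocompact or torsion free. Say that a noncompact real simple Lie algebra is of \emph{Kleinian type} if it is complex or is one of
\[
\f{sl}(2m+1,\RR),\qquad \f{sl}(m,\HH),\qquad \f{so}(2m+1,1),\qquad \f e_{6(-26)}.
\]

\begin{main}\label{A}
Let $\G$ be an irreducible lattice in a connected linear semisimple Lie group $G$ without compact factors. Then $[\id]$ has infinite order in $K_0(\cA_\G)$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] Every simple ideal of $\f g$ is of Kleinian type.
\item[(b)] $G$ has real rank one and $\G$ is not cocompact.
\item[(c)] $\f g=\f{sl}(2m,\RR)$, and the image of $\G$ in $\PSL(2m,\RR)$ is commensurable with a conjugate of $\PSL(2m,\ZZ)$.
\end{itemize}
\end{main}

If $\Lambda$ has finite index $r$ in $\G$, there are unital homomorphisms $\cA_\Lambda\to\cA_\G\to M_r(\cA_\Lambda)$. Torsion of $[\id]$ is therefore a commensurability invariant, and Robertson's question has the following answer.

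\begin{maincor}
Let $\G$ be a lattice in $\PGL(n,\RR)$, $n\ge3$. Then $[\id]$ is torsion if and only if $n$ is even and $\G$ is not commensurable with a conjugate of $\PGL(n,\ZZ)$.
\end{maincor}

In particular, for even $n\ge4$ the $C^*$-algebra $\cA_\G$ recognizes the commensurability class of $\PGL(n,\ZZ)$ among all lattices of $\PGL(n,\RR)$.

Theorem \ref{A} rests on a criterion which does not require discreteness. Let
\[
I=\ker\bigl(H^*(BG;\QQ)\to H^*(BP;\QQ)\bigr)
\]
be the ideal of characteristic classes of $G$ which vanish on $P$.

\begin{main}\label{B}
Let $G$ be as in Theorem \ref{A}, and let $\G$ be any countable subgroup of $G$, with the discrete topology. The following are equivalent.
\begin{itemize}
\item[(1)] $[\id]$ has infinite order in $K_0(\cA_\G)$.
\item[(2)] The image of $I$ in $H^*(\G;\QQ)$ is zero.
\item[(3)] The canonical map $K^*(\Om)\to K_*(\cA_\G)$ has finite kernel.
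\end{itemize}
\end{main}

For complex $G$ one has $I=0$ and $K^*(\Om)$ is torsion free, so the map in (3) is injective. For $\PSL(2,\CC)$ this is Connes' theorem.

Now let $\FF$ be a non-archimedean local field and $G=\bG(\FF)$, where $\bG$ is absolutely almost simple and $\FF$-isotropic. Non-cocompact lattices occur only in positive characteristic. If $\rank_\FF\bG\ge2$ they are arithmetic \cite{marg,venk}. Thus there is a global function field $k$, with a place $v$ such that $k_v=\FF$, and a $k$-structure on $\bG$ for which $\G$ is, up to isogeny and commensurability, the group of $k$-points integral outside $v$. Write $\rank_k\bG$ for the rank of this $k$-structure.

\begin{main}\label{C}
Let $\G$ be a lattice in $G=\bG(\FF)$. Then $[\id]$ has infinite order in $K_0(\cA_\G)$ if and only if $\G$ is not cocompact and either $\rank_\FF\bG=1$ or $\rank_k\bG=\rank_\FF\bG$.
\end{main}

Section \ref{s1} translates the problem into cohomology. Theorems \ref{B}, \ref{A} and \ref{C} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively. Section \ref{s5} contains examples, and a remark which covers lattices in products with a non-archimedean factor. The main external inputs are the injectivity of the Baum--Connes map for linear groups, a theorem of J.~Franke on invariant forms, and the basic theory of Eisenstein series.

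\section{The cohomological criterion}\label{s1}

In this section $\G$ is a countable linear group over a field, and $\Om$ is any nonempty compact metrizable $\G$-space. Cohomology is \v Cech cohomology with rational coefficients. The use of the assembly map and Poincar\'e duality follows \cite{em,emerson}.

A \emph{test complex} is a finite connected CW complex $B$ with a principal $\G$-bundle $\widetilde B\to B$. It carries the flat bundle
\[
\pi:E_B=\widetilde B\times_\G\Om\longrightarrow B .
\]
A \emph{test manifold} is a test complex $N$ which is a closed stably framed manifold. If $d=\dim N$ and $D\subset N$ is an open disc, extension by zero defines
\[
j_N:H^*(\Om)\cong H_c^{*+d}(D\times\Om)\longrightarrow H^{*+d}(E_N).
\]
If $\omega_N\in H^d(N)$ is the orientation class, then
\begin{equation}\label{proj}
j_N(z|_\Om)=\pi^*\omega_N\cup z\qquad\text{for } z\in H^*(E_N).
\end{equation}

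\begin{lemma}\label{test}
An element $x\in K^*(\Om)$ has torsion image in $K_*(C(\Om)\rtimes\G)$ if and only if $j_N(\ch x)=0$ for some test manifold $N$.
\end{lemma}

\begin{proof}
For a proper $\G$-CW complex $Y$ put
\[
h_*(Y)=\varinjlim KK_*^\G(C_0(Y'),C(\Om))\otimes\QQ,
\]
where $Y'$ runs over the $\G$-finite subcomplexes. This is a $\G$-homology theory, and $h_*(\G/H)=K_*(C(\Om)\rtimes H)\otimes\QQ$ for finite $H$. After tensoring with $\QQ$, the map in question is the composite
\[
h_*(\G)\to h_*(E\G)\to h_*(\underline E\G)\to K_*(C(\Om)\rtimes\G)\otimes\QQ .
\]
The last arrow is the assembly map. For countable linear groups it is injective with arbitrary coefficients \cite{ghw,stu}.

The middle arrow is injective by localization at the identity element (compare \cite{aas}). Indeed, it suffices to show that $h_*(E\G\times Y)\to h_*(Y)$ is injective when $Y$ is proper and $\G$-finite. By \cite[Section 2]{lo} there is a $\G$-vector bundle $V$ on $Y$ whose fibre at each point is a nonzero multiple of the regular representation of the stabilizer. Inverting multiplication by $[V]$ on $h_*$ gives a homology theory $h'_*$ for $\G$-complexes over $Y$. It agrees with $h_*$ on free orbits, and so on free complexes. On $h_*(\G/H)$, the operator $[V]$ is a positive multiple of $\Ind\Res$, where induction and restriction are between $\{1\}$ and $H$. Since $\Res\Ind=\sum_{h\in H}h$, induction identifies $h'_*(\G/H)$ with the coinvariants $(K^*(\Om)\otimes\QQ)_H=h_*(E\G\times\G/H)$. By induction on cells, $h_*(E\G\times Y)\to h'_*(Y)$ is an isomorphism. It factors through $h_*(Y)$, which proves the injectivity.

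Thus $x$ has torsion image if and only if it vanishes in $h_*(\widetilde B)$ for some test complex $B$. Replace $B$ by a homotopy equivalent compact submanifold of codimension zero in a Euclidean space. The double of this manifold contains it as a retract and is a test manifold. So it is enough to consider test manifolds $N$. For these, Poincar\'e duality \cite[Section 4]{kas} gives
\begin{equation}\label{PD}
KK_*^\G(C_0(\widetilde N),C(\Om))\cong K^{*+d}(E_N),
\end{equation}
and the image of $x$ corresponds to the extension by zero of the product of $x$ with the Bott class of $D$. Apply the Chern character.
\end{proof}

If $\Om$ is totally disconnected, let $C^\infty(\Om)$ be the space of locally constant complex functions. A \emph{distribution} is a linear functional $\nu$ on $C^\infty(\Om)$, and its \emph{mass} is $\nu(\id)$.

\begin{proposition}\label{crit}
\begin{itemize}
\item[(1)] The class $[\id]$ has infinite order if and only if $\pi^*:H^*(B)\to H^*(E_B)$ is injective for every test complex $B$.
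\item[(2)] If $\Om$ is totally disconnected, then $[\id]$ has infinite order if and only if there is a $\G$-invariant distribution of nonzero mass.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{test} and (\ref{proj}), $[\id]$ is torsion if and only if $\pi^*\omega_N=0$ for some test manifold $N$. It remains to produce such an $N$ from a nonzero class $c\in H^d(B)$ with $\pi^*c=0$. Rational stable homotopy coincides with rational homology, so there is a map from a closed connected stably framed $d$-manifold $N$ to $B$ on which $c$ is nonzero. Pull back the bundle to $N$.

(2) The Leray spectral sequence identifies $H^d(E_N)$ with the top cohomology of $N$ with local coefficients in $C^\infty(\Om,\QQ)$. By Poincar\'e duality this is the module of $\pi_1(N)$-coinvariants, and $j_N$ is the quotient map. Every finitely generated subgroup of $\G$ is an image of an orientable surface group. Hence $[\id]$ is torsion if and only if $\id$ vanishes in the $\G$-coinvariants. The assertion follows by duality.
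\end{proof}

\section{The characteristic class result}\label{s2}

Let $G$ be as in Theorem \ref{A}. Let $K$ be a maximal compact subgroup, $\f g=\f k+\f p$ the Cartan decomposition, and $P=MAU$ with $M=K\cap P$. Then $\Om=K/M$. The ring $R=H^*(BG)=H^*(BK)$ is the polynomial algebra of rational invariant polynomials on $\f k$, with degrees doubled. Let $S$ be a maximal torus of $M$. Since $H^*(BP)=H^*(BM)$ embeds in $H^*(BS)$, the ideal $I$ consists of the invariant polynomials which vanish on $\f s$.

The map $R\to H^*(BM)$ need not be surjective. The next lemma provides a substitute for $M$ which does not have this defect.

\begin{lemma}\label{L}
There is a closed connected subgroup $L$ of $K$, having $S$ as a maximal torus, such that $R\to H^*(BL)$ is surjective.
\end{lemma}

\begin{proof}
It suffices to find the Lie algebra $\f l$, since $L=S\,[L,L]$ is then closed. We may assume that $\f g$ is simple. The pairs $(\f k,\f m)$ are listed in \cite[Appendix C]{knapp}. By the \emph{power sums} of a representation we mean the invariant polynomials $\xi\mapsto\operatorname{tr}\xi^i$.

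If $\f g$ is split, then $\f s=0$; take $\f l=0$. If $\f g$ is complex, $\f{sl}(m,\HH)$ or $\f e_{6(-26)}$, then $\f m$ and $\f k$ have the same rank; take $\f l=\f k$. For the other classical algebras, with $1\le p\le q$, take $\f l$ as follows.
\begin{itemize}
\item For $\f{so}(p,q)$ one has $\f m=\f{so}(q-p)$. Take $\f l=\f{so}(2m+1)\subset\f{so}(q)$, where $m=\lfloor (q-p)/2\rfloor$.
\item For $\f{su}(p,q)$ and $\f{sp}(p,q)$, let $\f l$ consist of the elements of $\f k$ of block form $(\xi,\xi\oplus\eta)$, with $\xi$ of size $p$ and $\eta$ of size $q-p$. The elements with $\xi$ diagonal form $\f m$.
\item For $\f{so}^*(2n)$ one has $\f k=\f u(n)$, and $\f m$ is $\f{sp}(1)^m$ or $\f{sp}(1)^m+\f u(1)$ according as $n=2m$ or $2m+1$. Enlarge $\f{sp}(1)^m$ to $\f{sp}(m)$.
\end{itemize}
In each case the invariants of $\f l$ are generated by the power sums of the tautological representations of $\f k$.

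Six algebras remain. In each of them $\f k$ contains a Cartan subalgebra of $\f g$. By Cayley transforms \cite[VI.7]{knapp}, $\f s$ may be taken to be the common kernel of $\dim A$ strongly orthogonal noncompact roots.

For $\f e_{6(2)}$ one has $\f k=\f{su}(6)+\f{su}(2)$, with noncompact roots $x_i+x_j+x_l\pm t$. For $\f e_{7(-5)}$ one has $\f k=\f{so}(12)+\f{su}(2)$, with noncompact roots $\frac12(\pm x_1\pm\dots\pm x_6)\pm t$, the bracket containing an odd number of minus signs. In both cases choose $+t$, and let the $x_i$ with positive coefficient be indexed by $135$, $146$, $236$, $245$. Then $\f s$ is given by $t=0$, $x_1=x_2$, $x_3=x_4$, $x_5=x_6$. Take $\f l=\f{su}(3)$ acting diagonally on $\CC^3\oplus\CC^3$, and $\f l=\f{sp}(3)$ acting on $\RR^{12}=\HH^3$, respectively. The power sums again generate.

For $\f f_{4(-20)}$ take $\f l=\f m=\f{spin}(7)\subset\f{so}(8)\subset\f{so}(9)=\f k$. The spin representation has weights $\pm x_1,\dots,\pm x_4$ with $\sum x_i=0$. In terms of the elementary symmetric functions $\sigma_i$ of the $x_i$, the invariant ring of $\f{spin}(7)$ is $\QQ[\sigma_2,\sigma_4,\sigma_3^2]$. It is generated by the power sums, because
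\[
\textstyle\prod(1-x_i^2)=(1+\sigma_2+\sigma_4)^2-\sigma_3^2 .
\]
For $\f e_{6(-14)}$ one has $\f k=\f{so}(10)+\f u(1)$. The two roots $t+\frac12x_5\pm\frac12(x_1+\dots+x_4)$ show that $\f s$ is given by $x_1+\dots+x_4=0$, $x_5=-2t$. Take $\f l=\f{spin}(7)+\f u(1)$. The invariant $t$ and the power sums of $\RR^{10}$ generate, by the same identity.

For $\f e_{7(-25)}$ and $\f e_{8(-24)}$, the algebra $\f m$ is a root subalgebra of type $D_4$ in the ideal $\f e_6$, respectively $\f e_7$, of $\f k$. Such a subalgebra is unique up to conjugacy, so it is the first term of the standard chain $\f{so}(8)\subset\f f_4\subset\f e_6\subset\f e_7$. Take $\f l=\f f_4$. The nonzero weights of $\f l$ in the representation of dimension $27$, respectively $56$, are its short roots, each with multiplicity one, respectively two. Their power sums of degrees $2,6,8,12$ are basic invariants for the Weyl group of type $F_4$ \cite{mehta}.
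\end{proof}

Since $H^*(BL)$ embeds in $H^*(BS)$, the ideal $I$ is the kernel of the surjection of graded polynomial algebras $R\to H^*(BL)$. Therefore
\begin{equation}\label{gens}
I=(c_1,\dots,c_r),
\end{equation}
where the $c_i$ form part of a system of homogeneous polynomial generators of $R$. Consequently $BL$ is rationally the homotopy fibre of $(c_i):BK\to\prod K(\QQ,\deg c_i)$. In particular $H^*(K/L)$ is an exterior algebra on classes $y_i$ which transgress to the $c_i$ in the fibration $K/L\to BL\to BK$.

\medskip
\noindent\emph{Proof of Theorem \ref{B}.}
Let $B$ be a test complex. The flat $G$-bundle over $B$ reduces to a principal $K$-bundle $Y\to B$, and $E_B=Y/M$. The pullback of $Y$ to $Y/M$ reduces to $M$, so $\pi^*c(Y)=0$ for all $c\in I$. If some $c\in I$ is nonzero in $H^*(\G)$, then it is nonzero on a finite connected subcomplex of $B\G$, and $[\id]$ is torsion by Proposition \ref{crit}(1). Thus (1) implies (2).

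Assume (2), and take $B$ to be a test manifold $N$. In the bundle $Y/L\to N$ the classes $y_i$ transgress to $c_i(Y)=0$, so they extend to $Y/L$. The cohomology of $L/S$ is generated by Chern classes of characters of $S$ \cite{borel}. By the Leray--Hirsch theorem for $K/S\to K/L$, the ring $H^*(K/S)$ is generated by these Chern classes and the $y_i$. All of them extend to $Y/S$. The Leray--Hirsch theorem therefore applies to $Y/S\to N$, and (\ref{proj}) shows that the map $j_N$ of this bundle is injective.

The pullback $H^*(K/M)\to H^*(K/S)$ is injective, since $K/S\to K/M$ is a flag bundle followed by a finite covering. It commutes with the maps $j_N$. Hence $j_N$ is injective for $Y/M$ also. By Lemma \ref{test}, the kernel in (3) is a torsion subgroup of the finitely generated group $K^*(\Om)$. Thus (2) implies (3). Finally (3) implies (1), since $[\id]$ has infinite order in $K^0(\Om)$. \qed

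\section{The archimedean result}\label{s3}

Condition (2) of Theorem \ref{B} is unchanged by isogeny and commensurability. We may therefore take $G$ to be the group of real points of a simply connected algebraic group. Let $X=G/K$, and let $\widehat X=G_u/K$ be its compact dual. By H.~Cartan's theorem, the kernel of the characteristic map $\kappa:R\to H^*(\widehat X)$ is the ideal $J$ generated by the image of $H^{>0}(BG_u)$.

Identifying $H^*(\widehat X;\CC)$ with the space of $G$-invariant forms on $X$ gives the Borel map
\[
\beta:H^*(\widehat X;\CC)\longrightarrow H^*(\G;\CC).
\]
By Chern--Weil theory, the image in $H^*(\G;\CC)$ of a homogeneous class $c\in R$ is $\pm\beta\kappa(c)$. In particular $J$ vanishes on $\G$. If $\G$ is cocompact then $\beta$ is injective, because invariant forms are harmonic. For other lattices we use the following consequence of Franke's theorem.

\begin{lemma}\label{franke}
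Let $G=\bG(\RR)$, with $\bG$ semisimple and simply connected over $\QQ$, and let $\G$ be arithmetic. If $j\le\dim U_Q$ for the unipotent radical $U_Q$ of every proper $\QQ$-parabolic subgroup $Q$, then $\beta$ is injective in degree $j$.
\end{lemma}

\begin{proof}
We may assume that $\G$ is a torsion free congruence subgroup. Let $Q=M_QA_QU_Q$ be the rational Langlands decomposition, and let $\widehat X_Q\subset\widehat X$ be the compact dual of the symmetric space of $M_Q$. Franke's theorem states that $\ker\beta$ is the annihilator, for the Poincar\'e pairing, of the space of classes which restrict to zero on every $\widehat X_Q$. See \cite{franke}, and \cite[Section 3]{sv} for this formulation. Now
\[
\dim\widehat X_Q=\dim X-\dim U_Q-\dim A_Q<\dim X-j .
\]
So that space contains all classes of degree $\dim X-j$, and its annihilator is zero in degree $j$.
\end{proof}

The next step is to find classes in $I$ whose degree is small enough.

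\begin{lemma}\label{small}
Suppose that $\f g$ is simple and not of Kleinian type. Let $u$ be the least dimension of the nilradical of a proper parabolic subalgebra. There is a homogeneous $c\in I\setminus J$ with $\deg c\le u+1$. One can take $\deg c\le u$, unless $\f g$ has real rank one or $\f g=\f{sl}(2m,\RR)$.
\end{lemma}

\begin{proof}
If $\f k$ contains a Cartan subalgebra of $\f g$, let $e\in R$ be the Euler class of the representation $\f p$. It lies in $I$, since $M$ fixes $\f a\subset\f p$ pointwise. It does not lie in $J$, since $\chi(\widehat X)>0$. This covers the algebras of real rank one which are not of Kleinian type, for which $\deg e=\dim X=u+1$.

For $\f{sl}(2m,\RR)$ one has $I=R^{>0}$, while $J$ is generated by the Pontryagin classes of $\RR^{2m}$. Take the Euler class of $\RR^{2m}$, of degree $2m=u+1$.

For $\f{sp}(2n,\RR)$, $n\ge2$, and $\f{so}(2,q)$, $q\ge3$, the algebra $\f m$ projects trivially to the centre of $\f k$. Take a nonzero class of degree $2$. Here $J$ is zero in degree $2$, and $u\ge3$.

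For $\f{so}(p,q)$, with $3\le p\le q$ and $p+q\ge7$, take $c=p_1(\RR^p)$. In degree $4$ the ideal $J$ is spanned by $p_1(\RR^p)+p_1(\RR^q)$, and $u\ge p+q-2\ge5$.

For $\f{so}^*(2n)$, $n\ge5$, let $s_i$ be the power sums of $\CC^n$ and take $c=s_3-s_1^3$. In degree $6$ the ideal $J$ is spanned by $s_1s_2$, and $u\ge2n-2\ge8$.

For $\f{su}(p,q)$ and $\f{sp}(p,q)$, with $2\le p\le q$, put $\varepsilon=2$ and $\varepsilon=4$ respectively. Let $V_p,V_q$ be the two tautological representations of $K$, and put $l=q-p+1$. Let $c$ be the $l$-th Chern class, respectively symplectic Pontryagin class, of $V_q-V_p$. It has degree $\varepsilon l$. It lies in $I$, because on $S$ the difference $V_q-V_p$ is a genuine representation of dimension $l-1$. On the Grassmannian $\widehat X$ the bundle $V_p\oplus V_q$ is trivial, so
\[
\kappa(c)=\sum_{i=0}^l c_i(V_q)\,c_{l-i}(V_q).
\]
In the complex case the $c_i(V_q)$ are the special Schubert classes. Since $l\le q$, Pieri's rule shows that the sum is nonzero. The quaternionic Grassmannian has the same cohomology ring with degrees doubled. The stabilizer of an isotropic $r$-plane, $1\le r\le p$, has nilradical of dimension at least $\varepsilon r(p+q-2r)+r^2$. This is at least $\varepsilon(q-p+2)$ if $r=1$, and at least $2\varepsilon(q-p)+4$ if $r\ge2$. Hence $u\ge\varepsilon l$.

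In view of the isomorphisms in low dimension, only the exceptional algebras of real rank at least two remain. For these $I\not\subset J$. This is shown by $e$, except for $\f e_{6(6)}$. In that case $\f k=\f{sp}(4)$, and in degree $8$ the dimensions of $I$ and $J$ are $2$ and $1$. So one of the generators $c_i$ in (\ref{gens}) is not in $J$. Its degree is at most the largest degree of a generator of $R$, while $u$ is at least the smallest dimension of a flag variety of $\f g_\CC$. These numbers are bounded as follows.
\[
\begin{array}{|l|c|c|c|c|c|}\hline
\f g_\CC & G_2&F_4&E_6&E_7&E_8\\ \hline
\deg c_i\le & 4&12&16&24&36\\ \hline
u\ge & 5&15&16&27&57\\ \hline
\end{array}
\]
Thus $\deg c_i\le u$ in every case.
\end{proof}

\noindent\emph{Proof of Theorem \ref{A}.}
The ideal $I$ is generated by the corresponding ideals of the simple factors. We first check that it vanishes on $\G$ in the three cases listed.

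For $\f{sl}(2m+1,\RR)$ the ring $R$ is generated by Pontryagin classes, so $I=J$. For the other algebras of Kleinian type, $\f m$ and $\f k$ have equal rank, so $I=0$. This deals with (a). In case (b), $K/M$ is the unit sphere of $\f p$. By the Gysin sequence, $I$ is generated by the Euler class of $\f p$, and $H^{\dim X}(\G)=0$ because $\G\backslash X$ is not compact. In case (c), $I$ is generated by $J$ and the Euler class of $\RR^{2m}$. By a theorem of D.~Sullivan \cite{sull}, this class vanishes in $H^*(\SL(2m,\ZZ);\QQ)$. So in each case $[\id]$ has infinite order, by Theorem \ref{B}.

Now suppose that none of (a), (b), (c) holds. Choose a simple ideal $\f g_1$ which is not of Kleinian type, and apply Lemma \ref{small} to it. The resulting class $c$, regarded as a class for $G$, lies in $I\setminus J$. By Theorem \ref{B}, it suffices to show that $\beta$ is injective in degree $\deg c$. This is so if $\G$ is cocompact.

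Otherwise $G$ has real rank at least two. By Margulis' arithmeticity theorem \cite[Chapter IX]{marg}, we may assume that $\G$ is an arithmetic subgroup of $\Res_{k/\QQ}\mathbf H$, where $\mathbf H$ is simply connected, absolutely almost simple and isotropic over a number field $k$. The ideal $\f g_1$ belongs to a real place of $k$. Hence
\[
\dim U_Q\ge[k:\QQ]\,u
\]
for every proper $\QQ$-parabolic subgroup $Q$. If $k\ne\QQ$, this is at least $u+1$, and Lemma \ref{franke} applies.

If $k=\QQ$ then $\f g=\f g_1$. Lemma \ref{franke} applies again, unless $\f g=\f{sl}(2m,\RR)$, $m\ge2$, and $\dim U_Q=2m-1$ for some $Q$. Such a $Q$ corresponds to a single end vertex of the Dynkin diagram. The Galois group fixes that vertex, so $\mathbf H$ is an inner form $\SL(r,D)$. The rational maximal parabolic subgroups of $\SL(r,D)$ correspond to the vertices whose numbers are multiples of the degree of $D$. Therefore $D=\QQ$ and (c) holds, contrary to assumption. This completes the proof of Theorem \ref{A}. \qed

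\section{The non-archimedean result}\label{s4}

Let $\FF$ be a non-archimedean local field. Algebraic groups are written in bold type, and their groups of $\FF$-points in ordinary type. By Proposition \ref{crit}(2), the problem is to decide whether $\Om$ carries a $\G$-invariant distribution of nonzero mass. The three lemmas of this section apply to any semisimple $\bG$.

\begin{lemma}\label{bounded}
Let $\G$ be a lattice in $G$, let $P'$ be a proper parabolic subgroup, and let $\nu$ be a $\G$-invariant distribution on $G/P'$. If $g\mapsto\nu(g\varphi)$ is bounded for each $\varphi\in C^\infty(G/P')$, then $\nu(\id)=0$.
\end{lemma}

\begin{proof}
Averaging $\nu(g\varphi)$ over $\G\backslash G$ gives a $G$-invariant distribution of the same mass. A compact subgroup of $G$ acts transitively on $G/P'$, so this distribution is $\nu(\id)$ times a probability measure. But $G/P'$ has no invariant probability measure, since $P'$ is not unimodular.
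\end{proof}

This proves Theorem \ref{C} for cocompact lattices. For torsion free groups that case is due to Robertson \cite{r1,r2}.

\subsection*{Rank one}
Suppose that $\rank_\FF\bG=1$ and that $\G$ is not cocompact. Then $\Om$ is the boundary of a tree $\Delta$, and $\G\backslash\Delta$ is infinite. Recording the measure of the set of ends beyond each directed edge $e$ identifies the distributions of mass one with the functions $\mu$ satisfying
\[
\mu(e)+\mu(\bar e)=1,\qquad \sum_{o(e)=x}\mu(e)=1
\]
for all edges $e$ and vertices $x$; compare \cite[Section 1]{r1}. Put $\mu(e)=\frac12+b(t(e))-b(o(e))$, where $b$ is a $\G$-invariant function on the vertices. The conditions become
\[
\sum_{y\sim x}\bigl(b(y)-b(x)\bigr)=1-\tfrac12\deg x .
\]
The Laplacian on the left is injective on invariant functions with finite support modulo $\G$, by the maximum principle. Its transpose for the pairing $\sum_{x\bmod\G}f(x)b(x)/|\G_x|$ is the Laplacian on all invariant functions, which is therefore surjective. So a solution $b$ exists. This proves Theorem \ref{C} in rank one.

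\subsection*{Unequal ranks}
From now on $\G$ is not cocompact and $\rank_\FF\bG\ge2$. The existence of an invariant distribution of nonzero mass is unaffected by commensurability and central isogeny. So we may assume that $\bG$ is simply connected and defined over $k$, and that $\G=\bG(k)\cap K^v$, where $K^v$ is a compact open subgroup of the adelic points outside $v$. We use the reduction theory of \cite{harder}.

Write $P=ZU$, with $Z$ a Levi subgroup. Let $W$ be the relative Weyl group over $\FF$, with longest element $w_0$. Let $\rho$ be half the sum of the positive roots, with multiplicities, so that $\delta=|2\rho|$ is the modular character of $P$. Put $\chi_w=|\rho-w\rho|$. These are distinct positive characters of $Z$. Denote coinvariants by a subscript. The Bruhat filtration of Jacquet modules \cite[Section 2]{bz}, \cite{cass} gives the following facts.
\begin{itemize}
\item[(J1)] $C^\infty(\Om)_U=\bigoplus_{w\in W}\chi_w$. If $P'\supsetneq P$, then $\chi_{w_0}$ does not occur in $C^\infty(G/P')_U$.
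\item[(J2)] Let $Q=LV\supset P$ be parabolic, with unipotent radical $V$. The restriction map $C^\infty(\Om)_V\to C^\infty(Q/P)$ is surjective. Its kernel has a finite filtration on whose quotients the split centre of $L$ acts by characters $\chi_w$ with $w\notin W_L$.
\end{itemize}
The characters in (J2) are nontrivial on the split centre, since $\rho-w\rho$ is a sum of positive roots which do not all belong to $L$.

\begin{lemma}\label{descent}
Let $\mathbf Q=\mathbf{LV}$ be a $k$-parabolic subgroup with $Q\supset P$. If $\Om$ carries a $\G$-invariant distribution of mass one, then $Q/P$ carries a $(\G\cap L)$-invariant distribution of mass one.
\end{lemma}

\begin{proof}
Average the distribution over the compact space $(\G\cap V)\backslash V$. The result is a $(\G\cap L)$-invariant functional on $C^\infty(\Om)_V$, with value $1$ at $\id$. In $C^\infty(\Om)_V$, consider the generalized eigenspace of the split centre of $L$ for the trivial character. It contains the image of $\id$, and by (J2) it maps isomorphically onto $C^\infty(Q/P)$. Restrict the functional to this subspace.
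\end{proof}

\begin{lemma}\label{krankone}
Suppose that $\rank_k\bG=1$, that $\rank_\FF\bG\ge2$, and that a minimal $k$-parabolic subgroup $\mathbf P=\mathbf{ZU}$ remains minimal over $\FF$. Then every $\G$-invariant distribution $\nu$ on $\Om$ has mass zero.
\end{lemma}

\begin{proof}
Choose a parabolic subgroup $P'$ with $P\subsetneq P'\subsetneq G$, and let $\varphi\in C^\infty(G/P')$. By Lemma \ref{bounded}, it suffices to show that $\nu(g\varphi)$ is bounded.

Let $\mathbf A$ be the maximal $k$-split torus of $\mathbf Z$. By reduction theory, $G$ is a finite union of sets $\G\xi A_tC$, where $\xi\in\bG(k)$, the set $C$ is compact, and $A_t=\{a\in A\,;\,\delta(a)\ge t\}$. The set $C\varphi$ is finite. Replacing $\nu$ by $\nu\circ\xi$ and $\G$ by $\xi^{-1}\G\xi$, we need only bound $\nu(a\varphi)$ for $a\in A$ with $\delta(a)$ large.

Write $U=(\G\cap U)U_0$ with $U_0$ compact. If $\delta(a)$ is large, then $a^{-1}U_0a$ fixes $\varphi$. Hence $\nu(a\varphi)=\nu_U(a\varphi)$, where $\nu_U$ is the average of $\nu$ over $(\G\cap U)\backslash U$. By (J1), $\nu_U=\sum_w\nu_w$, where $\nu_w\circ z=\chi_w(z)\nu_w$ for $z\in Z$.

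The functional $\nu_U$ is invariant under $\G\cap Z$. This group is cocompact in $\ker\delta\subset Z$, because $\mathbf Z/\mathbf A$ is $k$-anisotropic. So if $\nu_w\ne0$, the positive character $\chi_w$ is trivial on $\ker\delta$. Then $w\rho$ is proportional to $\rho$, which forces $w=1$ or $w=w_0$. But $\nu_{w_0}$ vanishes on $C^\infty(G/P')$, by (J1). Therefore $\nu(a\varphi)=\nu_1(\varphi)$, independently of $a$.
\end{proof}

Suppose now that $\rank_k\bG<\rank_\FF\bG$, and that there is a $\G$-invariant distribution of mass one. Choose $P$ inside a minimal $k$-parabolic subgroup $Q=LV$. The derived group $\mathbf L'$ is $k$-anisotropic, so $\G\cap L'$ is cocompact in $L'$. Since $Q/P$ is the boundary of $L'$, Lemmas \ref{descent} and \ref{bounded} show that $Q=P$.

Every simple $\FF$-root then restricts to a simple $k$-root. As the ranks differ, some simple $k$-root is the restriction of at least two simple $\FF$-roots. The derived group of the corresponding Levi subgroup has $k$-rank one and $\FF$-rank at least two. Lemmas \ref{descent} and \ref{krankone} give a contradiction. This proves that $[\id]$ is torsion when the ranks are unequal.

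\subsection*{Equal ranks}
Suppose finally that $\rank_k\bG=\rank_\FF\bG$. Then $P$ and $Z$ may be taken to be defined over $k$, and the relative roots and Weyl groups over $k$ and $\FF$ coincide. The required distribution will be a value of an Eisenstein series, in which the global poles are cancelled exactly by zeros at the place $v$.

For $\lambda\in X^*(\mathbf Z)_k\otimes\CC$, let $\cP(\lambda)=\cP_v(\lambda)\otimes\cP^v(\lambda)$ be the representation of the adelic group $\bG(\Ad)$ obtained by normalized induction from the character $|\lambda|$ of $\mathbf P(\Ad)$. Thus $\cP_v(-\rho)=C^\infty(\Om)$. Choose a compact open subgroup $K_vK^v$, with $K_v$ special, for which the Iwasawa decomposition holds. Restriction to it identifies the spaces for different $\lambda$. Let $f=f_v\otimes f^v$ be the vector equal to $1$ on $K_vK^v$.

All parameters $\lambda$ below lie near $\rho$, and all roots are indivisible. For a simple root $\alpha$ put $x_\alpha=\langle\lambda-\rho,\alpha^\vee\rangle$. These functions are local coordinates at $\rho$. Let $x_w$ be the product of the $x_\alpha$ over the simple roots with $w\alpha<0$. If a positive root $\alpha$ is not simple, and is conjugate to the simple root $\gamma$, then
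\begin{equation}\label{height}
\langle\rho,\alpha^\vee\rangle>\langle\rho,\gamma^\vee\rangle .
\end{equation}
Indeed, $\alpha$ can be moved to a simple root by simple reflections which decrease the left side, and conjugate simple roots give the same value.

We use the following standard facts. The local ones are in \cite[Section 3]{cass}, and the global ones in \cite[Chapters II, IV, V]{mw}.

\begin{itemize}
\item[(E1)] The local intertwining operators $T(w,\mu):\cP_v(\mu)\to\cP_v(w\mu)$ are holomorphic for $\mu$ near $W\rho$, and are multiplicative along reduced words. They satisfy
\[
T(w,\mu)f_v=\prod_{\alpha>0,\ w\alpha<0}c_\alpha(\mu)\,f_v ,
\]
and $T(s_\alpha,\lambda)T(s_\alpha,s_\alpha\lambda)=c_\alpha(\lambda)c_\alpha(-\lambda)$ for simple $\alpha$. By the explicit formula for $c_\alpha$ and (\ref{height}), $c_\alpha(\rho)\ne0$ for all $\alpha>0$, and $c_\alpha(-\rho)\neq0$ unless $\alpha$ is simple. For simple $\alpha$, the function $c_\alpha(-\lambda)$ is $x_\alpha$ times a unit.

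\item[(E2)] The Eisenstein series $E(\cdot,\lambda)$ is a meromorphic family of equivariant maps from $\cP(\lambda)$ to functions on $\bG(k)\backslash\bG(\Ad)$. Its constant term along $\mathbf P$ is $\sum_wM(w,\lambda)$, where $M(w,\lambda)=T(w,\lambda)\otimes M^v(w,\lambda)$. The Eisenstein series of a holomorphic section is holomorphic wherever this constant term is.

\item[(E3)] The operator $M(w,\lambda)$ is a product of operators of relative rank one, one for each $\alpha>0$ with $w\alpha<0$. For $\gamma$ simple, the integral defining $M(s_\gamma,\mu)$ converges when $\operatorname{Re}\langle\mu-\rho,\gamma^\vee\rangle>0$. It has a simple pole along $\langle\mu-\rho,\gamma^\vee\rangle=0$, which accounts for the constant functions in the residual spectrum of the Levi subgroup. (Compare \cite{peyre}.)
\end{itemize}

For $\varphi\in C^\infty(\Om)$, regarded as a vector of $\cP_v(w_0\lambda)$, define
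\[
\psi_\lambda=T(w_0,w_0\lambda)\varphi\in\cP_v(\lambda),\qquad
\Phi(\varphi,\lambda)=E(\psi_\lambda\otimes f^v,\lambda).
\]
Its constant term is
\begin{equation}\label{const}
\sum_{w\in W}T(w,\lambda)\psi_\lambda\otimes M^v(w,\lambda)f^v .
\end{equation}

\emph{The function $\Phi(\varphi,\lambda)$ is holomorphic at $\lambda=\rho$.}
By (E3) and (\ref{height}), $x_wM(w,\lambda)$ is holomorphic. Since $T(w,\lambda)f_v$ is a unit times $f_v$, it follows that $x_wM^v(w,\lambda)f^v$ is holomorphic. Let $\alpha$ be simple with $w\alpha<0$, and put $s=s_\alpha$. Then $w$ has a reduced word ending in $s$, and $w_0$ has one beginning with $s$. By (E1),
\[
T(w,\lambda)\psi_\lambda=c_\alpha(\lambda)c_\alpha(-\lambda)\,T(ws,s\lambda)\,T(sw_0,w_0\lambda)\varphi ,
\]
which vanishes along $x_\alpha=0$. So $T(w,\lambda)\psi_\lambda$ is divisible by $x_w$. Each term of (\ref{const}) is therefore holomorphic, and (E2) applies.

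\emph{The function $\Phi(\id,\rho)$ is nonzero.}
For $\varphi=\id=f_v$, (E1) shows that $\psi_\lambda$ is a unit times $x_{w_0}f_v$. Hence the $w_0$-term of (\ref{const}) at $\rho$ is a nonzero multiple of
\[
\lim_{\lambda\to\rho}x_{w_0}M(w_0,\lambda)f .
\]
Take the limit through real $\lambda$ with all $x_\alpha>0$, and factor $M(w_0,\lambda)$ as in (E3), attaching $x_\alpha$ to the factor of the simple root $\alpha$. Each factor tends to a nonzero intertwining operator $\Theta$ which preserves nonnegative functions. Such an operator also preserves strictly positive functions. For suppose that $h>0$ and $\Theta h(g)=0$. Every vector is dominated by a multiple of $h$, so the whole image of $\Theta$ vanishes at $g$, and then $\Theta=0$ by equivariance. The limit above is therefore strictly positive. The terms of (\ref{const}) transform by distinct characters of $\mathbf Z(\Ad)$, so they cannot cancel.

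Since $w_0\rho=-\rho$, the map $\varphi\mapsto\Phi(\varphi,\rho)$ is $G$-equivariant on $C^\infty(\Om)$. In particular $\Phi(\id,\rho)$ is invariant under $G$ and under $\bG(k)$. By strong approximation \cite{prasad}, $\bG(k)G$ is dense in $\bG(\Ad)$, so $\Phi(\id,\rho)$ is a nonzero constant. Define
\[
\nu(\varphi)=\Phi(\varphi,\rho)(1).
\]
This distribution has nonzero mass. It is invariant under $\bG(k)\cap K^v$, because $\Phi(\varphi,\rho)$ is invariant on the left under $\bG(k)$ and on the right under $K^v$. This completes the proof of Theorem \ref{C}. \qed

\section{Examples and the order of $[\id]$}\label{s5}

\begin{example}
Let $\FF=\FF_q((1/t))$ and $n\ge3$. For the lattice $\SL(n,\FF_q[t])$ in $\SL(n,\FF)$, the class $[\id]$ has infinite order. For a lattice in the same group coming from a nontrivial division algebra, or from a unitary group, the global rank is less than $n-1$ and $[\id]$ is torsion. So over $\FF$ the split forms are singled out for every $n\ge3$, whereas over $\RR$ this happens only for even $n$.
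\end{example}

\begin{remark}
Let $\G$ be an irreducible lattice in a product of at least two simply connected isotropic almost simple groups over local fields, and suppose that one factor $G_1$ is non-archimedean. Then $[\id]$ is always torsion. Indeed, the projection of $\G$ to $G_1$ is dense \cite[II.6]{marg}. So a $\G$-invariant distribution on the boundary $\Om_1$ of $G_1$ is $G_1$-invariant, and has mass zero as in Lemma \ref{bounded}. A positive multiple of $\id$ is therefore a sum of functions $\gamma\varphi-\varphi$ with $\varphi\in C(\Om_1,\ZZ)$, and these vanish in $K_0(\cA_\G)$. With Theorems \ref{A} and \ref{C}, this accounts for all irreducible lattices in such products.
\end{remark}

For cocompact Fuchsian groups the order of $[\id]$ grows with the covolume. In higher rank it can remain bounded throughout a tower of subgroups.

\begin{example}
Let $\G$ be any subgroup of finite index in $\Sp(2g,\ZZ)$, where $g\ge2$. Then $4[\id]=0$.

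Here $K=U(g)$, and the character $\det^2$ is trivial on $M$. Let $N\to B\G$ be a closed connected oriented surface, and let $d$ be the degree of the line bundle $\mathcal L$ on $N$ associated with $\det$. Then $[\mathcal L^2]-1$ is $2d$ times the Bott class of a disc, and it pulls back to zero on $E_N$. By (\ref{PD}) and the assembly map, $2d[\id]=0$.

It remains to see that a common divisor $r$ of all these degrees divides $2$. The class $c_1/r$ vanishes in $H^2(\G;\QQ/\ZZ)$. So the preimage of $\G$ in the universal cover of $G$ has a homomorphism onto a finite subgroup of $\QQ/\ZZ$ which sends a generator of $\pi_1(G)$ to $1/r$. By a theorem of P.~Deligne \cite{deligne}, every subgroup of finite index in this preimage contains $2\pi_1(G)$. Hence $r$ divides $2$.
\end{example}

\begin{remark}
Theorems \ref{A}, \ref{B} and \ref{C} hold equally for the full crossed product, since the assembly map factors through its $K$-theory. Their proofs use rational coefficients, and do not give the exact order of $[\id]$ when it is finite. In particular they do not decide the conjecture of Robertson and T.~Steger \cite{rs,r1} on its value for $\widetilde A_2$ groups.
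\end{remark}

\begin{thebibliography}{99}

\bibitem{aas} P.~Antonini, S.~Azzali and G.~Skandalis, The Baum--Connes conjecture localised at the unit element of a discrete group, \emph{Compos. Math.} \textbf{156} (2020), 2536--2559.

\bibitem{bz} I.~N.~Bernstein and A.~V.~Zelevinsky, Induced representations of reductive $p$-adic groups I, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{10} (1977), 441--472.

\bibitem{borel} A.~Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, \emph{Ann. of Math.} \textbf{57} (1953), 115--207.

\bibitem{cass} W.~Casselman, The unramified principal series of $p$-adic groups I, \emph{Compositio Math.} \textbf{40} (1980), 387--406.

\bibitem{connes} A.~Connes, Cyclic cohomology and the transverse fundamental class of a foliation, in \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Longman, 1986, 52--144.

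\bibitem{deligne} P.~Deligne, Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques, \emph{C. R. Acad. Sci. Paris} \textbf{287} (1978), 203--208.

\bibitem{emerson} H.~Emerson, The class of a fibre in noncommutative geometry, arXiv:1802.06465.

\bibitem{em} H.~Emerson and R.~Meyer, Euler characteristics and Gysin sequences for group actions on boundaries, \emph{Math. Ann.} \textbf{334} (2006), 853--904.

\bibitem{franke} J.~Franke, A topological model for some summand of the Eisenstein cohomology of congruence subgroups, in \emph{Eisenstein Series and Applications}, Progr. Math. 258, Birkh\"auser, 2008, 27--85.

\bibitem{fuchs} M.~Fuchs, Cyclic cohomology and higher rank lattices, arXiv:math/0612023.

\bibitem{ghw} E.~Guentner, N.~Higson and S.~Weinberger, The Novikov conjecture for linear groups, \emph{Publ. Math. IH\'ES} \textbf{101} (2005), 243--268.

\bibitem{harder} G.~Harder, Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern, \emph{Invent. Math.} \textbf{7} (1969), 33--54.

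\bibitem{kas} G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} \textbf{91} (1988), 147--201.

\bibitem{knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{lo} W.~L\"uck and B.~Oliver, The completion theorem in $K$-theory for proper actions of a discrete group, \emph{Topology} \textbf{40} (2001), 585--616.

\bibitem{marg} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{mehta} M.~L.~Mehta, Basic sets of invariant polynomials for finite reflection groups, \emph{Comm. Algebra} \textbf{16} (1988), 1083--1098.

\bibitem{mw} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge University Press, 1995.

\bibitem{peyre} E.~Peyre, Points de hauteur born\'ee sur les vari\'et\'es de drapeaux en caract\'eristique finie, arXiv:math/0303067.

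\bibitem{prasad} G.~Prasad, Strong approximation for semi-simple groups over function fields, \emph{Ann. of Math.} \textbf{105} (1977), 553--572.

\bibitem{r1} G.~Robertson, Torsion in $K$-theory for boundary actions on affine buildings of type $\widetilde A_n$, arXiv:math/0011192.

\bibitem{r2} G.~Robertson, Torsion in boundary coinvariants and $K$-theory for affine buildings, arXiv:math/0501330.

\bibitem{rs} G.~Robertson and T.~Steger, Asymptotic $K$-theory for groups acting on $\widetilde A_2$ buildings, \emph{Canad. J. Math.} \textbf{53} (2001), 809--833.

\bibitem{stu} G.~Skandalis, J.-L.~Tu and G.~Yu, The coarse Baum--Connes conjecture and groupoids, \emph{Topology} \textbf{41} (2002), 807--834.

\bibitem{sv} B.~Speh and T.~N.~Venkataramana, Construction of some generalised modular symbols, arXiv:math/0409376.

\bibitem{sull} D.~Sullivan, La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\ZZ)$ est nulle, \emph{C. R. Acad. Sci. Paris} \textbf{281} (1975), 17--18.

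\bibitem{venk} T.~N.~Venkataramana, On superrigidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic, \emph{Invent. Math.} \textbf{92} (1988), 255--306.

\end{thebibliography}

\end{document}
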